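\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\OM}{\Omega\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Weierstrass exponents of Teichm\"uller curves in varying strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Harder-Narasimhan filtration of the Hodge bundle over Teichm\"uller curves in fifteen components of strata in which the sum of Lyapunov exponents varies. In two of them the result holds for every curve, and this completes genus three. In the others it holds outside finitely many proper invariant submanifolds. Together with the cases treated by Yu and Zuo, this covers every component whose genus plus number of zeros is at most seven. We also prove two-sided bounds for the slopes in every stratum.
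\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Harder-Narasimhan filtration of the Hodge bundle gives algebraic access to the Lyapunov exponents of a Teichm\"uller curve $C$. Its normalized slopes $1=w_1\geq\dots\geq w_g$ are called the \emph{Weierstrass exponents}. They have the same sum $L(C)$ as the nonnegative Lyapunov exponents, whose partial sums they bound from below \cite{EKMZ}.

Building on the work of Chen and M\"oller \cite{CM}, Yu and Zuo \cite{YZ} computed the $w_i$ in the hyperelliptic loci and in the nonvarying strata of genus at most five. There the answer does not depend on $C$. Chen and Yu \cite{CY1} treated nonvarying strata of quadratic differentials. Recently Chen \cite{Ch} proved that there are no further nonvarying strata of Abelian differentials. For the varying strata there are upper bounds \cite{YZ2}, but to our knowledge the exponents had not been determined in any of them, including the principal stratum of genus three.

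We show that in many varying strata the whole spectrum is an explicit function of $L(C)$.

Let $C$ lie in $\OM_g(m_1,\dots,m_n)$ and put $k_i=m_i+1$. Let $f:S\to B$ be the associated family of stable curves, $D_i$ the sections traced by the zeros $p_i$, and $\cL\subset E=f_*\omega_{S/B}$ the line bundle of the generating differential. By the \emph{Weierstrass filtration} we mean the filtration of \cite{YZ} with the weighting of \cite{CY2}:
$$E^{\nu}=f_*\omega_{S/B}\Big(-\sum(\lceil \nu k_i\rceil-1)D_i\Big),\qquad 0<\nu\leq 1.$$
Let $1=u_1>u_2\geq\dots\geq u_g$ be its jumps. They are read off from a general fiber $X$:
$$\#\{j: u_j\geq\nu\}=h^0\Big(X,\sum\lfloor(1-\nu)k_i\rfloor p_i\Big).$$
Define the \emph{defect} of $C$ by
$$x(C)=\tfrac12\big(u_1+\dots+u_g-L(C)\big).$$

\begin{Theorem}[Theorem \ref{general}]
For every Teichm\"uller curve $C$ in every stratum,
$$u_i-x(C)\leq w_i\leq u_i\qquad(1\leq i\leq g).$$
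If $u_i-u_{i+1}>x(C)$, then $E^{u_i}$ is a step of the Harder-Narasimhan filtration. If $x(C)=0$, then $E$ is a direct sum of line bundles after a finite base change.
\end{Theorem}

All the curves in the main theorems of \cite{YZ} have defect zero. So the splitting proved there also holds in the hyperelliptic and even cases (Corollary \ref{split}). Our main results concern positive defect.

\begin{Theorem}[Theorems \ref{genus3} and \ref{fermat}]
For every Teichm\"uller curve $C$ in $\OM_3(1,1,1,1)$,
$$w_2=w_3=\frac{L(C)-1}{2}.$$
For every Teichm\"uller curve $C$ in $\OM_4^{even}(2,2,2)$,
$$w_2=\frac{L(C)-1}{2},\qquad w_3=w_4=\frac{L(C)-1}{4}.$$
\end{Theorem}

We say that a property holds for \emph{almost all} Teichm\"uller curves in a component if the exceptions lie in a finite union of proper affine invariant submanifolds.

\begin{Theorem}[Theorem \ref{main}]
For almost all Teichm\"uller curves in the components
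$$(4,1,1),\ (3,1,1,1),\ (2,1,1,1,1),$$
$$(7,1),\ (6,2)^{even},\ (4,4)^{odd},\ (4,4)^{even},\ (4,3,1),\ (5,1,1,1),\ (4,2,1,1),\ (3,2,1,1,1),$$
$$(10)^{odd},\ (10)^{even},$$
the Weierstrass filtration is the Harder-Narasimhan filtration, and the exponents are given by Tables 1, 2 and 3. Consequently the two filtrations agree for almost all Teichm\"uller curves in every component with $g+n\leq7$.
\end{Theorem}

The line $g+n=7$ is where Kontsevich and Zorich observed the nonvarying phenomenon to end, see \cite{CM}. Nine of our fifteen components lie on it. In all fifteen except $(10)^{even}$ the exponents depend only on $L(C)$. Hence they converge along equidistributing sequences of curves, which is the continuity property considered by Yu \cite{Yu}. Our results do not settle the general problem: two strata of genus four remain open, see Remark \ref{open}.

The idea is to expand differentials in the flat coordinates at the zeros. This embeds $E/\cL$ in an explicit sum of $2g-2$ line bundles, as a maximal isotropic subbundle for the pairing $\sum\mathrm{Res}_{p_i}(\alpha\beta/\omega)$. Degenerations of the Weierstrass filtration are therefore described by alternating matrices, whose elementary divisors come in pairs. This allows us to distribute the loss of degree among the graded quotients without knowing at which fibers it occurs.

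The embedding in jet bundles and the upper bound $w_i\leq u_i$ are in essence due to Yu and Zuo \cite{YZ,YZ2}. The use of isotropic subspaces follows Mumford \cite{Mu} and Harris \cite{Ha} on theta characteristics. The residues of $\alpha\beta/\omega$ were recently used by Yang \cite{Ya} to bound the rank of invariant subvarieties.

Section 2 collects background. In Section 3 we introduce the pairing and prove the general bounds. In Section 4 we compute graded quotients in two situations, and in Section 5 we go through the strata.

\section{Background}
\subsection{Moduli spaces}
Components of strata are distinguished by hyperellipticity and, when all $m_i$ are even, by the parity of $h^0(\theta)$ for $\theta=\sum\frac{m_i}{2}p_i$ \cite{KZ}. A stratum embeds in the moduli stack of multi-scale differentials, which is smooth \cite{BCGGM}. This stack contains the stable differentials with the given orders of zeros and with simple poles at all nodes. Such a differential therefore lies in the closure of only one component.

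\subsection{Teichm\"uller curves}
Over the completion $B$ of a suitable finite cover of $C$ there is a family $f:S\to B$ of stable curves, with disjoint sections $D_i$ avoiding the nodes, such that
\begin{equation}\label{canonical}
\omega_{S/B}\simeq f^*\cL\otimes\cO\Big(\sum m_iD_i\Big),\qquad\deg\cL>0.
\end{equation}
See \cite[Sections 3 and 4]{CM} and \cite[Section 2.2]{YZ}. So on every fiber, singular or not, a generator $\omega$ of $\cL$ generates the dualizing sheaf away from the $p_i$. By \cite{Mo06} we have $E\simeq\cL\oplus F$ with $F=E/\cL$. \emph{From now on degrees and slopes on $B$ are divided by $\deg\cL$.}

\subsection{Lyapunov exponents}
The sum of the nonnegative Lyapunov exponents of a real sub-variation of Hodge structure is the degree of its $(1,0)$-part \cite{BM}. In particular $L(C)=\deg E$, and $L(C)\geq\lambda_1=1$. We write $L(\cH)$ for the sum attached to a whole component $\cH$. The following consequence of \cite{EMM} is well known.

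\begin{Proposition}\label{generic}
Let $L_*<L(\cH)$ and let $Z\subsetneq\cH$ be a closed algebraic subset. Then almost all Teichm\"uller curves $C$ in $\cH$ satisfy $L(C)>L_*$ and $C\not\subset Z$. If every proper affine invariant submanifold contains only finitely many terms of a sequence $C_j$, then $L(C_j)\to L(\cH)$.
\end{Proposition}
\begin{proof}
By \cite[Theorem 2.3]{EMM}, every sequence of affine measures has a subsequence converging to an affine probability measure, whose support contains the supports of all but finitely many of its terms. So the measures of the $C_j$ converge to that of $\cH$. The sum of the exponents is the integral of a bounded continuous function \cite{Fo}, which gives the last claim.

If the curves violating the first claim were dense, a sequence of them would approach a point with dense orbit. The last claim applies to this sequence, and its terms eventually leave $Z$ by equidistribution. This is a contradiction. So their closure is a proper closed invariant set, hence a finite union of affine invariant submanifolds \cite[Theorem 2.2]{EMM}.
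\end{proof}

\subsection{Vector bundles on curves}
Let $\mu_1(V)\geq\mu_2(V)\geq\cdots$ be the Harder-Narasimhan slopes of $V$, repeated according to rank, so that $w_i=\mu_i(E)$. If $V'\subset V$ is a subsheaf, then $\mu_i(V')\leq\mu_i(V)$ \cite[Section 2.4]{YZ}. A subbundle $V'$ is a step of the filtration if all its slopes exceed all the slopes of $V/V'$. In characteristic zero, semistability is preserved by pullback under finite maps of smooth curves. We may therefore replace $B$ by any finite cover.

\section{Weierstrass filtrations and the residue pairing}
\subsection{Jets at the zeros}
Let $T_i$ be the conormal bundle of $D_i$. Restricting \eqref{canonical} to $D_i$ gives an isomorphism $T_i^{k_i}\simeq\cL$. Put $N=\mathrm{lcm}(k_i)$. After a finite base change $\cL$ has an $N$-th root $R$, and after a further \'etale cover the torsion bundles $T_i\otimes R^{-N/k_i}$ are trivial. We fix isomorphisms $T_i\simeq R^{N/k_i}$ whose $k_i$-th powers are the ones above, and write $\cL^\nu=R^{N\nu}$.

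A local generator $\rho$ of $R$ determines $\omega=\rho^N$ and a unique fiber coordinate $t_i$ vanishing on $D_i$ such that
$$\omega=t_i^{m_i}dt_i,\qquad dt_i|_{D_i}=\rho^{N/k_i}.$$
Expand a section of $E$ as $\alpha=\sum_{j\geq1}a_{ij}t_i^{j-1}dt_i$. Multiplying $\rho$ by a unit $c$ on the base multiplies $t_i$ by $c^{N/k_i}$. Hence $\alpha\mapsto a_{ij}\rho^{jN/k_i}$ is a global map $E\to\cL^{j/k_i}$. For $j\leq m_i$ it kills $\cL$, and we obtain
\begin{equation}\label{jet}
F\longrightarrow W:=\bigoplus_{i=1}^n\bigoplus_{j=1}^{m_i}\cL^{j/k_i}.
\end{equation}
We call $j/k_i$ the \emph{weight} of the corresponding summand. We write $W^{\geq\nu}$, $W^{<\nu}$, and so on, for the sum of the summands with such weights. The bundle $W$ has rank $2g-2$ and carries the nondegenerate symmetric $\cL$-valued form
$$\langle a,b\rangle=\sum_{i}\sum_{j=1}^{m_i}a_{ij}\,b_{i,k_i-j}.$$

\begin{Lemma}\label{isotropic}
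The map \eqref{jet} makes $F$ a maximal isotropic subbundle of $W$, and $E^\nu/\cL=F\cap W^{\geq\nu}$. If all $m_i$ are even, then
$$\dim\big(F_b\cap W_b^{>1/2}\big)=h^0(X_b,\theta)-1$$
for every $b\in B$, and the parity of this number does not depend on $b$.
\end{Lemma}
\begin{proof}
Work on an arbitrary fiber. By \eqref{canonical}, the map $\alpha\mapsto\alpha/\omega$ identifies $E_b$ with $H^0(\sum m_ip_i)$. The polar part of $\alpha/\omega$ at $p_i$ is $\sum_{j\leq m_i}a_{ij}t_i^{j-k_i}$. If all polar parts vanish, then $\alpha/\omega$ is constant. So \eqref{jet} is injective on every fiber. The two formulas follow from the same description.

The form $\alpha\beta/\omega$ is a section of the dualizing sheaf away from the $p_i$, and the sum of its residues at the $p_i$ is $\langle\alpha,\beta\rangle$. This vanishes by the residue theorem. As $F$ has rank $g-1$, it is maximal isotropic. So is $W^{>1/2}$ when all $m_i$ are even, and the intersection of two families of maximal isotropic subspaces has constant dimension modulo two \cite{Mu}.
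\end{proof}

\subsection{Pfaffian Lemma}
The weight $1/2$ occurs once for each odd $m_i$, hence an even number of times. On this part of $W$ the form is a sum of squares, and we pass to a constant hyperbolic basis. With $h=g-1$ we can then write
\begin{equation}\label{lines}
W=\Lambda_1\oplus\dots\oplus\Lambda_{2h},
\end{equation}
where the weights of the line bundles $\Lambda_a$ are nondecreasing and $\Lambda_a$ pairs only with $\Lambda_{2h+1-a}$. The \emph{leading index} of a nonzero rational section is the index of its first nonzero component.

\begin{Lemma}[Pfaffian Lemma]\label{pf}
Let $W$ be any orthogonal bundle of the form \eqref{lines} and let $F$ be an isotropic subbundle of rank $h$. Let $\Gamma$ be the set of leading indices of rational sections of $F$, and put $W_\Gamma=\bigoplus_{a\in\Gamma}\Lambda_a$.
\begin{enumerate}
\item $\Gamma$ contains exactly one element of each pair $\{a,2h+1-a\}$.
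\item The projection $\pi:F\to W_\Gamma$ is injective and preserves leading indices.
\item There is an effective divisor $P$ on $B$ with
$$W_\Gamma(-P)\subset\pi(F)\subset W_\Gamma,\qquad\deg F=\deg W_\Gamma-2\deg P.$$
In particular $\pi(F)=W_\Gamma(-P)$ if $h=2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Row reduction over the function field shows that $\Gamma$ has $h$ elements. Two sections with leading indices $a$ and $2h+1-a$ pair to the product of their leading components, which is nonzero. This gives (1). Statement (2) holds by the definition of $\Gamma$.

By (1), $W=W_\Gamma\oplus(W_\Gamma^\vee\otimes\cL)$ with both summands isotropic. By (2), $F$ is generically the graph of a rational map $A$ from the first summand to the second. Isotropy of $F$ says that $A$ is alternating. Since $F$ is saturated in $W$, the sheaf $\pi(F)$ consists of the sections $v$ of $W_\Gamma$ for which $Av$ is regular.

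Fix $b\in B$ with local parameter $s$. By the normal form of alternating matrices over a discrete valuation ring, $W_\Gamma$ has a local basis in which $A$ is the sum of a zero block and blocks
$$\begin{pmatrix}0&s^{-e_l}\\-s^{-e_l}&0\end{pmatrix},\qquad e_l\in\mathbb{Z}.$$
So the stalk of $W_\Gamma/\pi(F)$ at $b$ is $\bigoplus_{e_l>0}(\cO/s^{e_l})^{\oplus2}$. Give $b$ the multiplicity $e=\sum_{e_l>0}e_l$ in $P$. The stalk has length $2e$ and is killed by $s^e$, which proves (3).
\end{proof}

\subsection{Bounds and splitting}
\begin{Theorem}\label{general}
For every Teichm\"uller curve we have $x(C)\geq0$ and $u_i-x(C)\leq w_i\leq u_i$ for all $i$. If $u_i-u_{i+1}>x(C)$, then $E^{u_i}$ is a step of the Harder-Narasimhan filtration. If $x(C)=0$, then $E\simeq\bigoplus\cL^{u_i}$.
\end{Theorem}
\begin{proof}
By Lemma \ref{isotropic} we have $W_\Gamma\simeq\bigoplus_{i\geq2}\cL^{u_i}$, so Lemma \ref{pf}(3) gives $\deg P=x(C)$. The two inclusions there give the bounds, and they give the splitting when $P=0$.

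By Lemma \ref{pf}(2), $\pi(F\cap W^{\geq\nu})=\pi(F)\cap W_\Gamma^{\geq\nu}$. So $E^{u_i}/\cL$ contains $W_\Gamma^{\geq u_i}(-P)$ with the same rank, and $E/E^{u_i}$ embeds in $W_\Gamma^{<u_i}$. The slopes of $E^{u_i}$ are therefore at least $u_i-x(C)$, and those of $E/E^{u_i}$ are at most $u_{i+1}$.
\end{proof}

\begin{Corollary}\label{split}
For a Teichm\"uller curve in a hyperelliptic locus or in a nonvarying component, $x(C)=0$ and $E\simeq\bigoplus\cL^{w_i}$.
\end{Corollary}
\begin{proof}
In a hyperelliptic locus the functions $\alpha/\omega$ are pulled back from $\mathbb{P}^1$. A pole of order $l$ at a singularity of order $d$ of the quadratic differential corresponds to the weight $1-2l/(d+2)$. So $u_2,\dots,u_g$ are these numbers for $0<2l\leq d+1$, and they are the exponents of \cite[Theorem 1.1]{YZ}. In the remaining cases, the dimensions of linear systems recorded in \cite[Sections 3 and 5]{YZ} show that the $u_i$ are the entries of the tables there.
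\end{proof}

\section{Graded quotients}
\subsection{Special linear systems on the fibers}
The lemmas of this subsection hold on every fiber, including the singular ones.

\begin{Lemma}\label{residue}
Let $\varphi$ be a function which is regular away from the $p_i$ and has a pole of order $l_i\geq0$ at $p_i$. Suppose that $\max l_i/k_i=1/r$ for an integer $r\geq1$. Then $\sum c_i^r=0$, where the sum is over the $i$ attaining the maximum and $c_i$ is the leading coefficient of $\varphi$ in $t_i$. In particular the maximum is attained at least twice.

Consequently $h^0(\sum e_ip_i)=1$ if the numbers $j/k_i$ with $1\leq j\leq e_i$ are pairwise distinct reciprocals of integers.
\end{Lemma}
\begin{proof}
The form $\varphi^r\omega$ has a simple pole with residue $c_i^r$ at each $p_i$ attaining the maximum, and is a regular section of the dualizing sheaf elsewhere. Apply the residue theorem.
\end{proof}

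\begin{Lemma}\label{nonhyp}
In a nonhyperelliptic component of $\OM_g(2g-2)$, resp.\ $\OM_g(g-1,g-1)$, we have $h^0(2p_1)=1$, resp.\ $h^0(p_1+p_2)=1$.
\end{Lemma}
\begin{proof}
Since $h^0(p_i)=1$ by Lemma \ref{residue}, a nonconstant section $\varphi$ has the whole divisor as its polar divisor. The dualizing sheaf is ample, so every irreducible component of the fiber contains some $p_i$. Thus $\varphi$ is finite of degree two. The fiber has an equation $y^2=q(\varphi)$, and comparing divisors shows that $\omega$ is a multiple of $d\varphi/y$. Perturbing the polynomial $q$ places the fiber in the closure of the hyperelliptic component, contrary to Section 2.1.
\end{proof}

\begin{Lemma}\label{ten}
In $\OM_6^{odd}(10)$ we have $h^0(3p_1)=1$. In $\OM_4^{even}(2,2,2)$, $\OM_5^{even}(6,2)$ and $\OM_6^{even}(10)$ we have $h^0(\theta)=2$.
\end{Lemma}
\begin{proof}
In a nonhyperelliptic component of $\OM_6(10)$, suppose that $h^0(3p_1)\geq2$ and $h^0(5p_1)\geq3$. As $h^0(2p_1)=1$, there is a function with a pole of order $3$ and one with a pole of order $4$ or $5$. Since $11=3+4+4=3+3+5$, a product of them has a pole of order $11$. This contradicts Lemma \ref{residue}. Both statements in genus six now follow from the parity in Lemma \ref{isotropic}.

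In the other two cases $h^0(\theta)$ is even and positive. If it were at least four, we would have $h^0(p_1)\geq2$, resp.\ $h^0(p_1+p_2)\geq2$, again contrary to Lemma \ref{residue}.
\end{proof}

\subsection{Kernels of rank two}
Let $g\geq3$ and let $\sigma\leq\tau\leq1-\tau\leq1-\sigma$ be the four middle weights of $W$. Put $\delta=1-\sigma-\tau$ if all $m_i$ are even and $h^0(\theta)$ is even. Put $\delta=\tau-\sigma$ otherwise.

\begin{Proposition}\label{ranktwo}
Let $D=\sum e_ip_i$ be effective of degree $g-3$. Suppose that the numbers $j/k_i$ with $1\leq j\leq e_i$ are less than $1/2$ and are the $g-3$ smallest weights, and that $h^0(D)=1$ on every fiber. Then there is an exact sequence
$$0\to M_1\oplus M_2\to F\to Q:=\bigoplus_i\bigoplus_{j=1}^{e_i}\cL^{j/k_i}\to0,$$
where $M_1,M_2$ are line bundles with $\deg M_1-\deg M_2=\delta$.

If the weights of $Q$ are less than $\sigma$, then the graded quotients of the Weierstrass filtration of $F$ are $M_1$ and $M_2$ (or $M_1\oplus M_2$ if $\delta=0$), followed by the weight spaces of $Q$.
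\end{Proposition}
\begin{proof}
Write $W=Q\oplus W'\oplus Q^*$, where $Q^*$ is paired with $Q$ and $W'$ has rank four. By Riemann-Roch, $h^0(D)=1$ means that $F\to Q$ is surjective on every fiber. Let $F'$ be its kernel, a subbundle of rank two.

A vector of $F_b\cap Q_b^*$ is orthogonal to $F_b$, hence to its image $Q_b$, and so it is zero. Thus $F'$ projects isomorphically onto a subbundle of $W'$. This subbundle is isotropic, because $Q^*$ is orthogonal to $W'\oplus Q^*$. Lemma \ref{pf} with $h=2$ gives
$$F'\simeq(\cL^{\nu}\oplus\cL^{\nu'})(-P),\qquad\nu\in\{\sigma,1-\sigma\},\quad\nu'\in\{\tau,1-\tau\},$$
compatibly with the filtrations by weight.

It remains to see that $|\nu-\nu'|=\delta$. If some $m_i$ is odd, then $\tau=1/2$ and this is clear. Otherwise the number of weights among $\nu,\nu'$ which exceed $1/2$ is $h^0(\theta)-1$ on a general fiber. For odd parity it is $0$ or $2$, which gives $\tau-\sigma$. For even parity it is $1$, which gives $1-\sigma-\tau$.
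\end{proof}

\subsection{Even theta characteristics}
Suppose that all $m_i$ are even, and let $\nu_1\leq\dots\leq\nu_h$ be the weights below $1/2$. A section $\varphi$ of $\cO(\theta)$ has one polar coefficient for each of them, namely that of $t_i^{-j}$ for the weight $j/k_i$. Call these coefficients $c_1,\dots,c_h$. For $v=(v_1,\dots,v_h)\in W^{<1/2}$ we have $\langle\varphi\omega,v\rangle=\sum c_av_a$.

\begin{Proposition}\label{even}
Suppose that $h^0(\theta)=2$ on every fiber. Then $M=F\cap W^{>1/2}$ is a line subbundle of $W$. If $\varphi\omega$ is a local generator of $M$, then
$$F/M\simeq\Big\{v\in W^{<1/2}:\sum c_av_a=0\Big\}.$$
Suppose moreover that the $\nu_a$ are distinct and that $c_h\not\equiv0$. Let $Z_a$ be the divisor of common zeros of $c_a,\dots,c_h$. Then the graded quotients of the Weierstrass filtration of $F$ are, in order,
$$\cL^{1-\nu_h}(-Z_h)\quad\text{and}\quad\cL^{\nu_a}(Z_a-Z_{a+1}),\qquad a=h-1,\dots,1.$$
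\end{Proposition}
\begin{proof}
By Lemma \ref{isotropic} the projection $F\to W^{<1/2}$ has rank $h-1$ on every fiber. So its kernel $M$ and its image are subbundles. The image annihilates $M$, and it is the whole annihilator because the ranks agree.

The coefficient $c_h$ maps $M$ to $\cL^{1-\nu_h}$ with zero divisor $Z_h$. Next, the solutions of $\sum c_lv_l=0$ with $v_1=\dots=v_{a-1}=0$ have as their $a$-th components exactly those $v_a$ with $c_av_a\in(c_{a+1},\dots,c_h)$. These form the ideal of $Z_{a+1}-Z_a$.
\end{proof}

\section{Weierstrass exponents}
The tables below list the slopes of the successive graded quotients of the Weierstrass filtration of $F$, repeated according to rank. The number $z$ is defined by the column $L(C)$. The column $L(\cH)$ gives, to two decimals, the sum of Lyapunov exponents of the component. These values are taken from the tables of \cite{CM} and, in genus six, from \cite[Section 7.4]{CM}. The threshold $L_*$ is used in Theorem \ref{main}.

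\subsection{The genus 3 case}
The only varying component is the principal stratum.

\begin{Theorem}\label{genus3}
For every Teichm\"uller curve in $\OM_3(1,1,1,1)$ we have $E\simeq\cL\oplus M\oplus M$ for a line bundle $M$. Hence $w_2=w_3=(L(C)-1)/2$.
\end{Theorem}
\begin{proof}
Here $h=2$ and all weights equal $1/2$. By Lemma \ref{pf}, $F\simeq\cL^{1/2}(-P)^{\oplus2}$.
\end{proof}

In particular the lower bound of Theorem \ref{general} is attained by curves of positive defect.

\subsection{The genus 4 case}
\begin{Theorem}\label{fermat}
For every Teichm\"uller curve in $\OM_4^{even}(2,2,2)$ we have $w_2=2w_3=2w_4=(L(C)-1)/2$.
\end{Theorem}
\begin{proof}
Proposition \ref{even} applies by Lemma \ref{ten}. The coefficients $[c_1:c_2:c_3]$ define a morphism $\psi:B\to\mathbb{P}^2$. By Lemma \ref{residue} its image lies in the Fermat cubic
$$Y:\ c_1^3+c_2^3+c_3^3=0.$$
Let $K$ be the kernel of the evaluation map $\cO_Y^{\oplus3}\to\cO_Y(1)$. Then
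$$M\simeq\cL^{2/3}\otimes\psi^*\cO(-1),\qquad F/M\simeq\cL^{1/3}\otimes\psi^*K.$$

The bundle $K$ on $Y$ has rank two, degree $-3$ and no nonzero sections. Suppose it has a line subbundle of degree at least $-1$. The dual of this subbundle is globally generated of degree at most one on a curve of genus one, so it is trivial. This gives a section of $K$, a contradiction. Hence $K$ is stable. So $\psi^*K$ is semistable, whether $\psi$ is finite or constant.

Put $z=\deg\psi^*\cO(1)$. Then $M$ has degree $2/3-z$, and $F/M$ is semistable of slope $1/3-z/2$, which is half as much. Adding up gives $2(2/3-z)=L(C)-1\geq0$. So the two slopes are in nonincreasing order and have the stated values.
\end{proof}

In the strata $(4,1,1)$, $(3,1,1,1)$ and $(2,1,1,1,1)$ take $D=p_1$. Then $h^0(D)=1$ by Lemma \ref{residue}, and Proposition \ref{ranktwo} applies. In the first stratum $(\sigma,\tau)=(2/5,1/2)$, so $\delta=1/10$. In the other two $\sigma=\tau=1/2$, so $\delta=0$. Since $\deg F=L(C)-1$, this gives Table 1.

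\begin{table}[ht]
\caption{genus 4}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
component&$w_2$&$w_3$&$w_4$&$L(C)$&$L_*$&$L(\cH)$\\\hline
$(4,1,1)$&$\frac12-z$&$\frac25-z$&$\frac15$&$\frac{21}{10}-2z$&$\frac{17}{10}$&2.07\\\hline
$(3,1,1,1)$&$\frac12-z$&$\frac12-z$&$\frac14$&$\frac94-2z$&$\frac74$&2.13\\\hline
$(2,1,1,1,1)$&$\frac12-z$&$\frac12-z$&$\frac13$&$\frac73-2z$&$2$&2.18\\\hline
\end{tabular}
\end{table}

\subsection{The genus 5 case}
In the strata $(7,1)$ and $(5,1,1,1)$ take $D=2p_1$. The weights of $Q$ are $1/8,1/4$ and $1/6,1/3$, so $h^0(D)=1$ by Lemma \ref{residue}. Proposition \ref{ranktwo} applies with $\delta=1/8$ and $\delta=0$ respectively.

In the strata $(4,3,1)$, $(4,2,1,1)$ and $(3,2,1,1,1)$ take $D=p_1+p_2$. Again $h^0(D)=1$ by Lemma \ref{residue}. Here $\delta=1/10$, $1/10$ and $0$.

In $(4,4)^{odd}$ and $(4,4)^{even}$ take $D=p_1+p_2$ and use Lemma \ref{nonhyp}. Since $\sigma=\tau=2/5$, we have $\delta=0$ and $\delta=1/5$.

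In $(6,2)^{even}$ assume that the general fiber is not hyperelliptic. Proposition \ref{even} applies by Lemma \ref{ten}, with weights $1/7<2/7<1/3<3/7$. The polar parts of $\varphi$ are $c_4t_1^{-3}+c_2t_1^{-2}+c_1t_1^{-1}$ and $c_3t_2^{-1}$. The residue theorem for $\varphi^3\omega$ gives
$$c_3^3+3c_4(c_2^2+c_1c_4)=0.$$
Where $c_4$ vanishes, so does $c_3$, and then $c_2\neq0$ because $h^0(p_1)=1$. Such a fiber has $h^0(2p_1)=2$, so $c_4\not\equiv0$. At a zero of $c_4$ the relation gives $\mathrm{ord}\,c_4=3\,\mathrm{ord}\,c_3$. Therefore $Z_1=Z_2=0$ and $Z_4=3Z_3$. With $z=\deg Z_4$ this completes Table 2.

\begin{table}[ht]
\caption{genus 5}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
component&$w_2$&$w_3$&$w_4$&$w_5$&$L(C)$&$L_*$&$L(\cH)$\\\hline
$(7,1)$&$\frac12-z$&$\frac38-z$&$\frac14$&$\frac18$&$\frac94-2z$&$2$&2.23\\\hline
$(6,2)^{even}$&$\frac47-z$&$\frac13-\frac{2z}3$&$\frac27-\frac z3$&$\frac17$&$\frac73-2z$&$\frac{43}{21}$&2.30\\\hline
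$(4,4)^{odd}$&$\frac25-z$&$\frac25-z$&$\frac15$&$\frac15$&$\frac{11}5-2z$&$\frac95$&2.19\\\hline
$(4,4)^{even}$&$\frac35-z$&$\frac25-z$&$\frac15$&$\frac15$&$\frac{12}5-2z$&$2$&2.31\\\hline
$(4,3,1)$&$\frac12-z$&$\frac25-z$&$\frac14$&$\frac15$&$\frac{47}{20}-2z$&$\frac{41}{20}$&2.31\\\hline
$(5,1,1,1)$&$\frac12-z$&$\frac12-z$&$\frac13$&$\frac16$&$\frac52-2z$&$\frac{13}6$&2.34\\\hline
$(4,2,1,1)$&$\frac12-z$&$\frac25-z$&$\frac13$&$\frac15$&$\frac{73}{30}-2z$&$\frac{23}{10}$&2.35\\\hline
$(3,2,1,1,1)$&$\frac12-z$&$\frac12-z$&$\frac13$&$\frac14$&$\frac{31}{12}-2z$&$\frac94$&2.41\\\hline
\end{tabular}
\end{table}

\subsection{The genus 6 case}
In $(10)^{odd}$ take $D=3p_1$. By Lemma \ref{ten}, Proposition \ref{ranktwo} applies with $\delta=1/11$.

In $(10)^{even}$ assume that $h^0(4p_1)=1$ on the general fiber. Then Proposition \ref{even} applies, with $\nu_a=a/11$ and $c_5\not\equiv0$. Lemma \ref{nonhyp} gives $Z_1=Z_2=Z_3=0$. Put $z=\deg Z_5$ and $y=\deg Z_4$, so that $0\leq y\leq z$. The divisor $Z_4$ is supported at the fibers with $h^0(3p_1)=2$. This gives Table 3.

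\begin{table}[ht]
\caption{genus 6}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
component&$w_2$&$w_3$&$w_4$&$w_5$&$w_6$&$L(C)$&$L_*$&$L(\cH)$\\\hline
$(10)^{odd}$&$\frac5{11}-z$&$\frac4{11}-z$&$\frac3{11}$&$\frac2{11}$&$\frac1{11}$&$\frac{26}{11}-2z$&$\frac{24}{11}$&2.35\\\hline
$(10)^{even}$&$\frac6{11}-z$&$\frac4{11}-z+y$&$\frac3{11}-y$&$\frac2{11}$&$\frac1{11}$&$\frac{27}{11}-2z$&$\frac{25}{11}$&2.41\\\hline
\end{tabular}
\end{table}

\subsection{The main theorem and applications}
\begin{Theorem}\label{main}
Let $C$ be a Teichm\"uller curve in a component of Tables 1, 2 or 3. In $(6,2)^{even}$ assume that the general fiber is not hyperelliptic, and in $(10)^{even}$ assume that it has $h^0(4p_1)=1$.
\begin{enumerate}
\item The graded quotients of the Weierstrass filtration are semistable, with the slopes in the tables.
\item If $L(C)>L_*$, then the Weierstrass filtration is the Harder-Narasimhan filtration. The converse also holds, except possibly in $(10)^{even}$.
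\item Almost all Teichm\"uller curves in the component satisfy the assumptions and have $L(C)>L_*$.
\end{enumerate}
In every component with $g+n\leq7$, the two filtrations agree for almost all Teichm\"uller curves.
\end{Theorem}
\begin{proof}
We have seen that each graded quotient is a sum of line bundles of one degree, and we have computed these degrees. This proves (1). The filtration is then the Harder-Narasimhan filtration exactly when its slopes decrease strictly.

In the rows obtained from Proposition \ref{ranktwo}, the slopes decrease strictly if and only if the entry under $w_3$ exceeds the entry under $w_4$. This inequality is $L(C)>L_*$. In $(6,2)^{even}$ the three conditions are $z<5/7$, $z<1/7$ and $z<3/7$, and together they amount to $L(C)>43/21$. In $(10)^{even}$ the condition $L(C)>25/11$ gives $0\leq y\leq z<1/11$, which suffices. This proves (2).

In every row $L(\cH)>L_*$. The two extra assumptions fail only on proper closed algebraic subsets. For $(6,2)^{even}$ the hyperelliptic locus has dimension $10<11$, and for $(10)^{even}$ the generic gap sequence is $\{1,2,3,4,6,11\}$ by \cite{Bu}. So (3) follows from Proposition \ref{generic}.

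By \cite{KZ,CM,YZ}, the varying components with $g+n\leq7$ are $(1,1,1,1)$, $(2,2,2)^{even}$, $(4,1,1)$, $(7,1)$, $(6,2)^{even}$, and the nonhyperelliptic components of $(4,4)$ and $(10)$. The first is covered by Theorem \ref{genus3}. In the second the two filtrations agree whenever $L(C)>1$, by the proof of Theorem \ref{fermat}, and this holds for almost all $C$ since $L(\cH)=166/75$. The others appear in the tables. For the nonvarying components use Corollary \ref{split} and Theorem \ref{general}.
\end{proof}

\begin{Corollary}
Let $\cH$ be one of the fifteen components above, other than $(10)^{even}$. Let $C_j$ be a sequence of Teichm\"uller curves in $\cH$ with only finitely many terms in each proper affine invariant submanifold. Then each $w_i(C_j)$ converges, and the limit is obtained by replacing $L(C)$ with $L(\cH)$.
\end{Corollary}
\begin{proof}
Combine Theorems \ref{genus3}, \ref{fermat} and \ref{main} with Proposition \ref{generic}.
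\end{proof}

For example, $L(\cH)=53/28$ for $\OM_3(1,1,1,1)$, and the limit is $(1,\frac{25}{56},\frac{25}{56})$.

\begin{Corollary}
Let $C$ lie in $\OM_3(1,1,1,1)$, resp.\ $\OM_4^{even}(2,2,2)$.
\begin{enumerate}
\item If the real variation of Hodge structure over $C$ is a sum of pieces of rank two, for instance if $C$ is algebraically primitive, then $\lambda_2=\lambda_3$, resp.\ $\lambda_2=2\lambda_3=2\lambda_4$.
\item If $E$ has a nonzero unitary flat summand, then $\lambda_2=\dots=\lambda_g=0$.
\end{enumerate}
\end{Corollary}
\begin{proof}
In (1), $E$ is a sum of line bundles of degrees $\lambda_i$, so $\lambda_i=w_i$. In (2) we have $w_g\leq0$, which forces $L(C)=1$.
\end{proof}

By \cite{Mo11}, the curve in (2) is generated by the Eierlegende Wollmilchsau, resp.\ the Ornithorynque. In genus three this conclusion is due to Aulicino, Benirschke and Norton \cite{ABN}, who proved it by degeneration.

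\begin{Remark}\label{open}
We do not know whether curves with $L(C)\leq L_*$ exist. In genus four the strata $(2,2,1,1)$ and $(1,1,1,1,1,1)$ remain open. In the first, Proposition \ref{ranktwo} with $D=p_1$ filters $F$ by line bundles of degrees $\frac12-z$, $\frac13-z$, $\frac13$, where $L(C)=\frac{13}6-2z$. This gives $w_2=\frac12-z$ for $z\leq\frac16$. For $z>0$ the last two degrees increase, so $w_3$ and $w_4$ depend on an extension class which we have not determined.
\end{Remark}

\begin{thebibliography}{BCGGM}
\bibitem[ABN]{ABN} D. Aulicino, F. Benirschke, C. Norton, \emph{A zero Lyapunov exponent in genus 3 implies the Eierlegende Wollmilchsau}, Ann. H. Lebesgue 7 (2024), 207--237.
\bibitem[BCGGM]{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. M\"oller, \emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.
\bibitem[BM]{BM} I. Bouw, M. M\"oller, \emph{Teichm\"uller curves, triangle groups, and Lyapunov exponents}, Ann. of Math. 172 (2010).
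\bibitem[Bu]{Bu} E. Bullock, \emph{Subcanonical points on algebraic curves}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem[Ch]{Ch} D. Chen, \emph{Nonvarying and varying strata of Abelian differentials}, arXiv:2612.17279.
\bibitem[CM]{CM} D. Chen, M. M\"oller, \emph{Nonvarying sums of Lyapunov exponents of Abelian differentials in low genus}, Geom. Topol. 16 (2012), 2427--2479.
\bibitem[CY1]{CY1} D. Chen, F. Yu, \emph{Filtration and splitting of the Hodge bundle on the non-varying strata of quadratic differentials}, arXiv:2306.06702.
\bibitem[CY2]{CY2} D. Chen, F. Yu, \emph{Gorenstein singularities with $\mathbb{G}_m$-action and moduli spaces of holomorphic differentials}, arXiv:2507.09078.
\bibitem[EKMZ]{EKMZ} A. Eskin, M. Kontsevich, M. M\"oller, A. Zorich, \emph{Lower bounds for Lyapunov exponents of flat bundles on curves}, Geom. Topol. 22 (2018).
\bibitem[EMM]{EMM} A. Eskin, M. Mirzakhani, A. Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $SL(2,\mathbb{R})$ action on moduli space}, Ann. of Math. 182 (2015).
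\bibitem[Fo]{Fo} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002).
\bibitem[Ha]{Ha} J. Harris, \emph{Theta-characteristics on algebraic curves}, Trans. Amer. Math. Soc. 271 (1982).
\bibitem[KZ]{KZ} M. Kontsevich, A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003).
\bibitem[Mo06]{Mo06} M. M\"oller, \emph{Variations of Hodge structures of a Teichm\"uller curve}, J. Amer. Math. Soc. 19 (2006).
\bibitem[Mo11]{Mo11} M. M\"oller, \emph{Shimura and Teichm\"uller curves}, J. Mod. Dyn. 5 (2011).
\bibitem[Mu]{Mu} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971).
\bibitem[Ya]{Ya} R. Yang, \emph{Rank and rel in strata of Abelian differentials}, arXiv:2611.25118.
\bibitem[Yu]{Yu} F. Yu, \emph{Eigenvalues of curvature, Lyapunov exponents and Harder-Narasimhan filtrations}, Geom. Topol. 22 (2018).
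\bibitem[YZ]{YZ} F. Yu, K. Zuo, \emph{Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents}, J. Mod. Dyn. 7 (2013).
\bibitem[YZ2]{YZ2} F. Yu, K. Zuo, \emph{Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents: upper bounds}, arXiv:1209.2733.
\end{thebibliography}
\end{document}
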